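\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bD}{\mathbf D}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\dlog}{\mathrm{d}\log}
\newcommand{\tw}{\mathrm{tw}}
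\newcommand{\tB}{\tau_{\mathrm{BCOV}}}
\newcommand{\Ztop}{Z_{\mathrm{top}}}
\title{Mirror symmetry for a gCICY threefold:\\ integral periods and the genus-one BCOV formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove mirror symmetry in genus zero and genus one, in all degrees, for the generalized complete intersection Calabi--Yau threefold
\[
X_+=\left[\begin{array}{c|cc}\PP^1&3&-1\\ \PP^4&2&3\end{array}\right],
\]
its flop $X_-$, and the family $Y$ proposed by Kanazawa as their mirror.
In genus zero the result holds over $\ZZ$: the numerical $K$-group of $X_\pm$ is identified with the whole lattice $H_3(Y,\ZZ)/\mathrm{tors}$, central charges become periods, and the monodromy group is generated by four autoequivalences.
In genus one we compute in closed form both the Gromov--Witten potential of $X_\pm$ and the BCOV invariant of $Y$, and show that they correspond.
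The Mordell--Weil group of $Y$ is $\ZZ/4\ZZ$ for every parameter off the discriminant.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
A generalized complete intersection Calabi--Yau manifold (gCICY), in the sense of Anderson, Apruzzi, Gao, Gray and Lee \cite{AAGGL}, is cut out step by step in a product of projective spaces, and its later equations may have negative degrees.
The toric mirror constructions do not apply directly to such equations.
A test case is the threefold
\[
X_+=\left[\begin{array}{c|cc}\PP^1&3&-1\\ \PP^4&2&3\end{array}\right],\qquad (h^{1,1},h^{2,1})=(2,46),
\]
of \cite{AAGGL,GG}.
Of the 18 configurations with a $[3,-1]$~block, it is the only one that is not reduced to Batyrev--Borisov duality in \cite{KanII}.

Kanazawa \cite{KanI} flopped $X_+$ to a threefold $X_-\subset\PP^2\times\PP^4$ and proposed a mirror for both.
It is a smooth projective crepant model $Y=Y_z$, $z=(z_1,z_2)$, of the Laurent hypersurface
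\begin{equation}\label{eq:laurent}
G:=1-z_2ab-z_1\frac{(1+a)^2(1+b)^2(1+c)^2(1+d)^2}{a^2b^2cd}=0,
\end{equation}
with the 3-form $\Omega=\Res(\dlog a\wedge\dlog b\wedge\dlog c\wedge\dlog d/G)$.
He showed that $Y$ has Hodge numbers $(46,2)$, and that its Mordell--Weil group is $\ZZ/4\ZZ$ for very general $z$.
He also found a Picard--Fuchs system with maximally unipotent points at $z=0$ and at $w=0$, where $w=(z_1z_2^2,z_2^{-1})$, whose indicial algebras are the even cohomology rings of $X_-$ and $X_+$.
Its first predictions match the 16 flopping curves, the 176 vertical lines and the 100 vertical conics of $X_-$.

This leaves open whether $Y$ is mirror to $X_\pm$ in every degree, over the integers, and beyond genus zero.
We prove that it is, up to genus one.

On the A-side, let $X=X_\pm$ and let $N_{g,\beta}$ be its Gromov--Witten invariants.
For $t\in H^2(X,\CC)$ put
\[
J_X(t)=e^t\Bigl(1+\sum_{\beta\ne0}N_{0,\beta}e^{t\cdot\beta}(\beta-2\,\mathrm{pt})\Bigr),\qquad
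\cF_1^X(t)=-\frac{c_2(X)\cdot t}{24}+\sum_{\beta\ne0}N_{1,\beta}e^{t\cdot\beta}.
\]
Let $K(X)$ be the numerical Grothendieck group, with Euler form $\chi$.
The central charge of $E\in K(X)$ is \cite{Hosono,Iritani,KaKP}
\[
\cZ_E(t)=\int_XJ_X(t)^\vee\,\widehat\Gamma_X\Ch(E),\qquad
\widehat\Gamma_X=1-\frac{\pi^2}6c_2-\zeta(3)c_3,
\]
where $\Ch=\sum_k(2\pi i)^k\operatorname{ch}_k$ and $\vee$ acts by $(-1)^k$ on $H^{2k}$.

On the B-side, let $\cI_\pm=\Phi\,(1+t+\cdots)$ be the cohomology-valued Frobenius series of \cite{KanI}, recalled in Section~\ref{sec:frob}.
Thus $\Phi$ is the fundamental period and $t=t_1H+t_2F$ is the mirror map, where $H$ and $F$ are the hyperplane classes of $\PP^4$ and $\PP^2$.
Put $\theta_i=z_i\partial_{z_i}$ and $\Jac=\det(\theta_it_j)$.
The discriminant of \eqref{eq:laurent} is
\begin{align*}
\Delta={}&1-24z_1(2+34z_2+9z_2^2)\\
&+48z_1^2(16-320z_2+808z_2^2-756z_2^3+243z_2^4)-4096z_1^3(1-z_2)^3,
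\end{align*}
and we set
\[
\mathfrak D=z_1^{46}z_2^{36}(1-z_2)^{32}\Delta^2=w_1^{46}w_2^{24}(1-w_2)^{32}\Delta^2,\qquad
\cS=\{z\in\CC^2\mid\mathfrak D\ne0\}.
\]

\begin{theorem}[Main results]\label{thm:main}
Let $X_+$ be general.
Statements on $X_-$ are made near $z=0$, and those on $X_+$ near $w=0$.
\begin{enumerate}
\item The threefolds $Y_z$ form a smooth projective family over the whole of $\cS$.
The Mordell--Weil group of $Y_z$ is $\ZZ/4\ZZ$ for every $z\in\cS$.
(Proposition~\ref{prop:family}.)
\item One has $\cI_\pm=\Phi\,J_{X_\pm}(t)$.
Thus the genus-zero predictions of \cite{KanI} hold in every degree.
(Propositions~\ref{prop:genus0} and~\ref{prop:flop}.)
\item There is an isomorphism $\iota\colon K(X_\pm)\to H_3(Y_z,\ZZ)/\mathrm{tors}$ with
\[
\int_{\iota(E)}\Omega=\Phi\,\cZ_E(t),\qquad \chi(E,E')=\iota(E')\cdot\iota(E).
\]
Hence the mirror map identifies the polarized integral variation of Hodge structure $H^3(Y_z)$ with the A-model variation of $X_\pm$.
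The monodromy group over $\cS$, acting on $K(X_-)$, is generated by $\otimes\OO(H)$, $\otimes\OO(F)$, the spherical twist in $\OO$, and the product of the spherical twists in the sheaves $\OO_{C_i}(-1)$ on the 16 flopping curves.
(Propositions~\ref{prop:lattice} and~\ref{prop:monodromy}.)
\item The genus-one potential is given by
\begin{equation}\label{eq:F1}
\exp\bigl(-24\,\cF_1^{X_\pm}(t)\bigr)=\Phi^{148}\,\Jac^{12}\,\mathfrak D .
\end{equation}
There is a constant $c>0$ such that the BCOV invariant is given on $\cS$ by
\begin{equation}\label{eq:tau}
\tB(Y_z)=c\,|\mathfrak D|^{1/6}\,\|\Omega\|^{74/3}\,\|\theta_1\wedge\theta_2\|^2,
\end{equation}
with the $L^2$ and Weil--Petersson norms.
Consequently the genus-one mirror conjecture of \cite{BCOV} holds at both boundary points:
\[
\tB(Y_z)=c\,\bigl|\exp(-\cF_1^{X_\pm}(t))\bigr|^4\,\|\Omega/\Phi\|^{74/3}\,\|\partial_{t_1}\wedge\partial_{t_2}\|^2 .
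\]
(Propositions~\ref{prop:F1} and~\ref{prop:tau}.)
\end{enumerate}
\end{theorem}

Part (2) follows quickly from the general mirror theorems of Zhou \cite{Zhou} and Wang \cite{Wang} and the flop formula of Li and Ruan \cite{LR}.
The main work lies in (3) and (4).

The closest precedent for (3) is Iritani's theorem for Batyrev hypersurfaces \cite{IPeriods}, which matches ambient $K$-classes with vanishing cycles.
We follow him in taking the positive real locus as the mirror of $\OO$.
Here line bundles span only a sublattice of index 4, and we construct a further cycle to reach the full lattice.
The description of the monodromy is the one expected by Kontsevich; compare \cite{Horja,ST}.

For the quintic, the two halves of (4) are due to Zinger \cite{Zinger} and to Fang, Lu and Yoshikawa \cite{FLY}.
Other one-parameter families are treated in \cite{EFMmirror,EP}, and the Gromov--Witten side of some two-parameter hypersurfaces in \cite{Lho}.
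Our passage through quasimaps follows Kim and Lho \cite{KL} and Guo, Zhang and Zhou \cite{GZZ}, and the asymptotic expansion is modeled on Zagier and Zinger \cite{ZZ}.
We obtain the boundary exponents of $\tB$ by rewriting a formula of Eriksson, Freixas i Montplet and Mourougane \cite{EFM} in terms of a topological zeta function.
A link between $\tB$ and motivic integration appears in \cite{FZ}.

\paragraph{Convention.}
All varieties are complex, and $e(\cdot)$ is the topological Euler number.
We identify $H^2(X_-)$ with $H^2(X_+)$ by the flop and put $F_+=2H-F$.
The degree of a curve class $\beta$ is $(n,m)=(H\cdot\beta,F\cdot\beta)$.
We write $\log z=H\log z_1+F\log z_2$ and $z^{\bD}=e^{\log z}=w_1^Hw_2^{F_+}$.

\section{A-model chambers and genus-zero invariants}\label{sec:A}

\subsection{The two chambers}\label{sec:chambers}
We use the following facts from \cite[Section~2 and Proposition~5.3]{KanI}.
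Let $(\CC^*)^2$ act on the coordinates $(u,v)$, $(x_0,\ldots,x_4)$ and $(y_1,y_2,y_3)$ of $\CC^{10}$ with weights $F_+$, $H$ and $F$.
Let $Z\subset\CC^{10}$ be defined by
\[
\mathsf A(y)(u,v)^t=\mathbf f(x),\qquad \ell(x)\cdot y=0 .
\]
Here $\mathbf f$ consists of 4 general quadrics, $\ell$ consists of 3 general linear forms, and $\mathsf A(y)$ is a $4\times2$ matrix of linear forms which has rank 2 for all $y\ne0$.
Then $X_-$ is the free GIT quotient of $Z^{ss}=Z\cap\{x\ne0,\ y\ne0\}$.
It is also the zero locus in $\cP=\PP^2\times\PP^4$ of a globally generated bundle $\mathcal E$ of class
\begin{equation}\label{eq:E}
[\mathcal E]=4[\OO(2H)]+[\OO(H+F)]-2[\OO(F_+)].
\end{equation}
The classes $H,F$ form a basis of $\operatorname{Pic}(X_-)/\mathrm{tors}$, and
\[
(H^3,H^2F,HF^2,F^3)=(7,8,4,0),\qquad c_2\cdot(H,F)=(46,36),\qquad e(X_-)=-88 .
\]
The even cohomology ring is $\CC[H,F]/(P_0,F^3)$, with $P_0=4H^2-8HF+9F^2$.

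The curves of degree $(1,0)$ are 176 lines with normal bundle $\OO(-1)^{\oplus2}$.
The irreducible curves on which $H$ is trivial are 16 disjoint $(-1,-1)$-curves $C_i$ of degree $(0,1)$.
Their flop is $X_+$, on which $F_+$ is nef.
For $k=k_1H+k_2F$,
\begin{equation}\label{eq:flopdata}
k^3|_{X_+}=k^3|_{X_-}-16k_2^3,\qquad c_2(X_+)\cdot k=c_2(X_-)\cdot k+32k_2 .
\end{equation}

\begin{lemma}\label{lem:K}
The lattice $K(X_\pm)$ is unimodular.
It is generated by $\OO$, $\OO(H)$, $\OO(F)$, a point, and classes with $\operatorname{ch}=\beta$, where $\beta$ runs over all degrees in $\ZZ^2$.
Moreover $K(X_-)$ is generated by line bundles and $\OO_{C_1}(-1)$.
\end{lemma}

\begin{proof}
The classes $H^2$ and $HF$ have degrees $(7,8)$ and $(8,4)$, so together with a flopping curve they generate $\ZZ^2$.
Given a $K$-class, subtract line bundles to make its rank and $c_1$ vanish, and then curves to make $\operatorname{ch}_2=-c_2$ vanish.
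What remains is an integral multiple of a point, since now $\operatorname{ch}_3$ is an Euler characteristic.
The Euler form is block triangular for this filtration.
It pairs ranks with points, and divisors with curves, perfectly.
Finally, products of the classes $1-\OO(-H)$ and $1-\OO(-F)$ realize $H^2$, $HF$, $7\,\mathrm{pt}$ and $8\,\mathrm{pt}$, which gives the last assertion.
\end{proof}

The sheaf $\OO_{C_1}(-1)$ is needed, because $H^2$, $HF$ and $F^2$ span a subgroup of index 4 in $\ZZ^2$.

\subsection{Frobenius series and quasimaps}\label{sec:frob}

\paragraph{The Picard--Fuchs system.}
Put
\[
\mathsf C(s_1,s_2)=\frac{\Gamma(1+2s_1)^4\,\Gamma(1+s_1+s_2)}{\Gamma(1+s_1)^5\,\Gamma(1+s_2)^3\,\Gamma(1+2s_1-s_2)^2},\qquad
r_{n,m}(s)=\frac{\mathsf C(s_1+n,s_2+m)}{\mathsf C(s_1,s_2)},
\]
and $\cI_-=z^{\bD}\sum_{n,m\ge0}r_{n,m}(H,F)z_1^nz_2^m$.
The Picard--Fuchs operators are
\[
\cL_2=\mathsf P-z_1\mathsf P',\qquad
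\cL_3=\theta_2^3-z_2(\theta_1+\theta_2+1)(2\theta_1-\theta_2)^2,
\]
where
\begin{align*}
\mathsf P&=4\theta_1^2-8\theta_1\theta_2+9\theta_2^2-9z_2(2\theta_1-\theta_2)^2,\\
\mathsf P'&=16(4\theta_1^2+4\theta_1\theta_2+3\theta_2^2+4\theta_1+2\theta_2+1)
+16z_2(\theta_1+\theta_2+1)(8\theta_1-3\theta_2+1).
\end{align*}
The following is shown in \cite[Section~4 and Appendix~D]{KanI}.
The recurrences attached to $\cL_2$ and $\cL_3$ hold identically for the meromorphic function $\mathsf C$.
The 6 components of $\cI_-$ converge near $z=0$ and form a basis of solutions.
The principal symbols $\sigma_2,\sigma_3$ of $\cL_2,\cL_3$ have no common projective zero over $\cS$.
There is a unique solution $\cI_+=z^{\bD}(1+O(w))$ with values in $H^{\mathrm{even}}(X_+)$.

\paragraph{Wall-crossing.}
We need the following case of the wall-crossing formula conjectured by Ciocan-Fontanine and Kim \cite{CFK}.
It is obtained from \cite[Sections~1.11--1.12]{Zhou} by the dilaton and divisor equations.
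For the last sentence see \cite{CG} in genus zero and \cite[Sections~1.3 and~2]{GZZ} in general.

\begin{theorem}\label{thm:wc}
Let $X$ be a smooth projective GIT quotient of an affine local complete intersection, the group acting freely on the semistable locus.
Suppose that its quasimap $I$-function is $z^{\bD/\hbar}(\Phi+I_1/\hbar+O(\hbar^{-2}))$, with $I_1$ a divisor class, and put $t=\log z+I_1/\Phi$.
Then $I=\Phi J(t)$ and
\[
\cF_1(t)=\cF_1^{\mathrm{qm}}(z)+\frac{e(X)}{24}\log\Phi+(\text{a linear form in }\log z),
\]
where $\cF_1^{\mathrm{qm}}$ is the generating series of unmarked $0^+$-stable quasimap invariants of genus one.
The same holds for the torus-equivariant theory of $X$ twisted by the Euler class of a sum of line bundles attached to characters.
\end{theorem}

\begin{proposition}\label{prop:genus0}
At $\hbar=1$, the quasimap $I$-function of $Z$ is $\cI_-$.
Hence $\cI_-=\Phi J_{X_-}(t)$.
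\end{proposition}

\begin{proof}
The unstable locus of $Z$ is $\{y=0,\ \mathbf f=0\}\cup\{u=v=0,\ x=0\}$, of dimension 3.
So $Z$ has dimension 5 and is a complete intersection.
In degree $(n,m)$, where $n,m\ge0$, the $I$-function is computed on the locus of quasimaps from $\PP^1$ whose degree is concentrated at one base point.
This locus is $X_-$ if $m\le2n$.
If $m>2n$, it is the smooth curve $\{u=v=0\}=\bigcup C_i$, which has the expected dimension and class $F_+^2$.
Its virtual normal bundle is the moving part of $R\Gamma(\PP^1,\cdot)$ applied to
\[
\OO(H)^{\oplus5}+\OO(F)^{\oplus3}+\OO(F_+)^{\oplus2}-\OO(2H)^{\oplus4}-\OO(H+F).
\]
In both cases the contribution is $r_{n,m}(H/\hbar,F/\hbar)$.
Now apply Theorem~\ref{thm:wc}.
\end{proof}

The prepotential of \cite[Section~5.1]{KanI} is therefore the Gromov--Witten potential of $X_-$.
So the rational Yukawa functions of \cite[Proposition~5.1]{KanI} are
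\begin{equation}\label{eq:yuk}
C_{ijk}=\Phi^2\int_{X_-}\theta_it*\theta_jt*\theta_kt .
\end{equation}
Write $\sigma_2(1,\eta)=\alpha_0+\alpha_1\eta+\alpha_2\eta^2$, so that $\alpha_2=(1-z_2)(9-48z_1)$.
Expanding the explicit formulas given there, one finds
\begin{equation}\label{eq:minors}
C_{111}C_{122}-C_{112}^2=-\frac{4(9-48z_1)}{\Delta},\qquad
\begin{vmatrix}\alpha_1&\alpha_2&0\\ \alpha_0&\alpha_1&\alpha_2\\ 0&3z_2&1-z_2\end{vmatrix}=4(1-z_2)\Delta\,C_{111}.
\end{equation}

\subsection{Central charges and the flop}
A point has central charge $(2\pi i)^3$, and a class with $\operatorname{ch}=\beta$ has central charge $-(2\pi i)^2t\cdot\beta$.
For line bundles, $\cZ_{\OO(D)}(t)=\cZ_\OO(t-2\pi iD)$, where
\begin{equation}\label{eq:ZO}
\cZ_\OO=-\frac{t^3}6+\frac{\pi^2}6c_2\cdot t+88\,\zeta(3)-\sum_{\beta\ne0}N_{0,\beta}(t\cdot\beta-2)e^{t\cdot\beta}.
\end{equation}

\begin{proposition}\label{prop:flop}
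Analytic continuation from $z=0$ to $w=0$ along $0<\operatorname{Im}t_2<2\pi$ matches the central charges of $X_-$ and $X_+$ under an isometry $K(X_-)\simeq K(X_+)$.
It takes $\exp(-24\cF_1^{X_-})$ to $\exp(-24\cF_1^{X_+})$.
Moreover $\cI_+=\Phi J_{X_+}(t)$.
\end{proposition}

\begin{proof}
By \cite{LR}, $N_{g,\beta}(X_+)=N_{g,\beta}(X_-)$ in degree $(n,m)$ with $n>0$.
Since $F$ is nef on $X_-$ and $F_+$ is nef on $X_+$, these numbers vanish unless $0\le m\le2n$.
The series $\Phi$ and $t-\log z$ have the same support, because $r_{n,m}$ vanishes to second order at $s=0$ when $m>2n$.
A convergent series with this support is a power series in $w$, and it converges on a region $|z_1|\max(1,|z_2|^2)<\epsilon$.
We continue inside this region.
(In genus one the continuation can be made for each $n$ separately, and convergence will follow from \eqref{eq:F1} for $X_-$.)

The remaining invariants come from $m$-fold covers of the flopping curves.
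They are $16/m^3$ in genus zero and $16/(12m)$ in genus one \cite{GP}.
By \eqref{eq:flopdata} and \eqref{eq:ZO},
\[
\cZ_\OO^{X_-}-\cZ_\OO^{X_+}=-16\Bigl(\frac{t_2^3}6+\frac{\pi^2t_2}3+(t_2\partial_{t_2}-2)\bigl(\Li_3(e^{t_2})-\Li_3(e^{-t_2})\bigr)\Bigr).
\]
This vanishes for $0<\pm\operatorname{Im}t_2<2\pi$, by the inversion formula
\[
\Li_3(e^{t_2})-\Li_3(e^{-t_2})=-\frac{t_2^3}6\pm\frac{\pi i}2t_2^2+\frac{\pi^2}3t_2 .
\]
Hence the central charges of all the generators in Lemma~\ref{lem:K} agree.
Their Euler pairings agree too, since by \eqref{eq:flopdata} the flop changes $\chi(\OO(k))$ by $\frac83(k_2-k_2^3)$, which is zero for $|k_2|\le1$.
It follows that $\Phi J_{X_+}(t)$ solves the Picard--Fuchs system, so it equals $\cI_+$ by uniqueness.
The genus-one assertion follows from \eqref{eq:flopdata} and $(1-e^{t_2})^{32}=e^{32t_2}(1-e^{-t_2})^{32}$.
\end{proof}

\section{The mirror family and its parameter space}\label{sec:B}

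\paragraph{A product description.}
Put $p=z_2ab/(1-z_2ab)$ and $M=(\CC\setminus\{0,-1\})^5_{a,b,c,d,p}$.
The part of \eqref{eq:laurent} where $a,b,c,d\ne-1$ is the fiber $M_z$ of the map $M\to(\CC^*)^2$ given by
\begin{equation}\label{eq:M}
z_1=\frac{a^2b^2cd}{(1+a)^2(1+b)^2(1+c)^2(1+d)^2(1+p)},\qquad z_2=\frac p{ab(1+p)}.
\end{equation}
On $M$ we have
\begin{equation}\label{eq:form}
\Omega\wedge\dlog z_1\wedge\dlog z_2=\pm\,\dlog a\wedge\dlog b\wedge\dlog c\wedge\dlog d\wedge\dlog p .
\end{equation}

\paragraph{The crepant model.}
We recall the construction in \cite[Section~3]{KanI}.
The curve $\tilde y^2=\tilde x^3+(1-8\lambda)\tilde x^2+16\lambda^2\tilde x$ is pulled back by
\[
\lambda=\frac{z_1(1+a)^2(1+b)^2}{a^2b^2(1-z_2ab)}
\]
to an 8-fold blowup of $\PP^1_a\times\PP^1_b$.
The minimal Weierstrass model is then resolved over the complement of $\mathcal B^\circ=\{a,b\ne0,-1,\infty;\ z_2ab\ne1\}$.
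The substitution in \cite[Proposition~3.5]{KanI} embeds $M_z$ as an open subset of the Weierstrass model over $\mathcal B^\circ$, hence of $Y_z$.

The result is a smooth projective family with Hodge numbers $(46,2)$ over the open subset of $\cS$ where a further condition (G3) holds.
This condition asks that the strict transform $\mathcal D_{\mathrm{res}}$ of $\{\lambda=1/16\}$ be smooth, and that the discriminant components meet only at 13 listed points.
The other components are in the required position whenever $z_1z_2(1-z_2)\ne0$ \cite[Appendices~B.1--B.2]{KanI}.

\begin{proposition}\label{prop:family}
Condition (G3) holds on all of $\cS$.
The family extends to a flat projective family over $\{z_1z_2(1-z_2)\ne0\}$, in which the singular points of $Y_z$ are those of $M_z$.
For every $z\in\cS$ the Mordell--Weil group of $Y_z$ is $\ZZ/4\ZZ$.
\end{proposition}

\begin{proof}
Assume $z_1z_2(1-z_2)\ne0$.
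The curve $\lambda=1/16$ leaves $\mathcal B^\circ$ only at the 6 base points of the pencil $\lambda$.
Up to exchanging $a$ and $b$, these are the following.
\begin{itemize}
\item At $(0,-1)$ the tangent cone is $a^2=16z_1(1+b)^2$.
One blowup makes the curve smooth and separates it from $a=0$ and $b=-1$.
The exceptional curve is not in the discriminant.
\item At $(-1,-1/z_2)$ the equation is $1-z_2ab=\text{unit}\cdot(1+a)^2$, since $z_2\ne1$.
After the two prescribed blowups the curve meets only the last exceptional curve, which is not in the discriminant.
\item At $(0,\infty)$, in the chart $1/b=ar$, the strict transform is $a^2(r-z_2)=16z_1r(1+a)^2(1+ar)^2$.
It is smooth at $a=r=0$, which is one of the 13 listed points, and it meets the exceptional curve only there.
\end{itemize}
So the resolution is uniform in $z$ outside $\mathcal B^\circ$.
Over $\mathcal B^\circ$, the singular points of $\mathcal D_{\mathrm{res}}$ and of $Y_z$ both correspond to critical points of $\lambda$ on the level $1/16$.
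Such a point $(a,b)$ gives the singular point $(a,b,1,1)$ of $M_z$, so it exists only if $\Delta=0$.
This proves the first two assertions.

For $z\in\cS$, the base, the zero section and the fibral divisors span a lattice of rank $46=h^{1,1}(Y_z)$ \cite[Proposition~3.11]{KanI}.
By the Shioda--Tate--Wazir formula \cite{Wazir} the Mordell--Weil group is finite.
It injects into the component group $\ZZ/4\ZZ$ of the $I_1^*$ fiber over $z_2ab=1$, and it contains a point of order 4 \cite[Proposition~3.5]{KanI}.
\end{proof}

\section{Integral periods and monodromy}\label{sec:periods}

\subsection{The positive sphere}
For $z\in\RR_{>0}^2$ let $\Sigma=M_z\cap\RR_{>0}^5$ and $\Pi(z)=\int_\Sigma|\Omega|$.
The Laurent polynomial $1-G$ has positive coefficients, and $0$ is an interior point of its Newton polytope.
So it is strictly convex and proper in logarithmic coordinates, and $\Sigma$ is a smooth 3-sphere for small $z$.
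We orient it by $\Omega$.

\begin{proposition}\label{prop:sphere}
For small positive $z$ one has $\int_\Sigma\Omega=\Phi\,\cZ_\OO(t)$ on $X_-$.
\end{proposition}

\begin{proof}
By \eqref{eq:M} and \eqref{eq:form}, the Mellin transform of $\Pi$ is a product of five Beta integrals:
\[
\widehat\Pi(s)=\int_{\RR_{>0}^2}\Pi\,z_1^{s_1}z_2^{s_2}\,\dlog z_1\,\dlog z_2
=\frac{\Gamma(s_1)^5\,\Gamma(s_2)^3\,\Gamma(2s_1-s_2)^2}{\Gamma(2s_1)^4\,\Gamma(s_1+s_2)},
\]
for $0<\operatorname{Re}s_2<2\operatorname{Re}s_1$.
By the reflection formula, $\widehat\Pi(s)/\mathsf C(-s)$ is $\ZZ^2$-periodic.
The Mellin transform of the distribution $z^kP(\theta)\Pi$ is $P(-s-k)\widehat\Pi(s+k)$.
Hence the recurrences for $\mathsf C$ give $\cL_2\Pi=\cL_3\Pi=0$, and near $z=0$ we have $\Pi=\int_{X_-}\cI_-^\vee\gamma$ for a constant class $\gamma$.

To find $\gamma$, fix a small $z_2$.
Then $\Pi=\Pi_0+O(z_1^{1/2})$ with $\Pi_0$ a polynomial in $\log z_1$, and $\Pi=0$ for large $z_1$.
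So the Mellin transform $\Pi_1(s_1)$ in $z_1$ alone is meromorphic for $\operatorname{Re}s_1>-1/2$, and $\Pi_0=\Res_{s_1=0}z_1^{-s_1}\Pi_1$.
Mellin inversion in $s_2$ is an exponentially convergent Barnes integral, and closing its contour gives
\[
\Pi_1(s_1)=\sum_{m\ge0}\Res_{s_2=-m}z_2^{-s_2}\widehat\Pi(s).
\]
This series converges locally uniformly for $\operatorname{Re}s_1>-1/2$, $s_1\ne0$, and the terms with $m\ge1$ add up to $O(z_2\log^2z_2)$.
Letting $z_2\to0$, we get
\[
\int_{X_-}z^{-\bD}\gamma=\Res_{s_1=0}\Res_{s_2=0}z_1^{-s_1}z_2^{-s_2}\widehat\Pi(s).
\]
Write
\[
\widehat\Pi(s)=\frac{(2s_1)^4(s_1+s_2)}{s_1^5s_2^3(2s_1-s_2)^2}\,g(s).
\]
By \eqref{eq:E}, $g(H,F)=\widehat\Gamma_{X_-}$.
Also by \eqref{eq:E}, $(2s_1)^4(s_1+s_2)/(2s_1-s_2)^2$ is the polynomial $c_3(\mathcal E)$ modulo $s_2^3$.
So the iterated residue is $\int_{\cP}z^{-\bD}g(H,F)\,c_3(\mathcal E)$, and $\gamma=\widehat\Gamma_{X_-}$.
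\end{proof}

Transporting $\Sigma$ around $z_1z_2=0$ gives integral cycles with periods $\Phi\cZ_{\OO(D)}$ for all $D$.
These periods span the 6-dimensional solution space, and $b_3(Y)=6$.
Therefore \emph{integration of $\Omega$ identifies $H_3(Y_z,\CC)$ with the solution space of the Picard--Fuchs system.}

\subsection{The mirrors of a point and of a flopping curve}

\begin{lemma}\label{lem:cycles}
\begin{enumerate}
\item For small positive $z$ there is a 3-torus $\mathbb T\subset Y_z$ with period $(2\pi i)^3\Phi$ and $\mathbb T\cdot\Sigma=1$.
\item The function $(2\pi i)^2\Phi t_2$ is the period of a class in $H_3(Y_z,\ZZ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|c|,|d|<1$ use the coordinates $\tilde c=c/(1+c)^2$ and $\tilde d=d/(1+d)^2$.
Then \eqref{eq:laurent} reads $\tilde c\tilde d=\lambda$, and
\[
\Omega=\pm\frac{\dlog a\wedge\dlog b\wedge\dlog\tilde d}{(1-z_2ab)\sqrt{(1-4\tilde c)(1-4\tilde d)}} .
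\]
Over a compact oriented surface $\Theta$ in the $(a,b)$-space on which $|\lambda|<1/16$, consider the 3-chain $|\tilde c|=|\tilde d|$.
Its period is
\begin{equation}\label{eq:Theta}
\pm2\pi i\int_\Theta\sum_{n\ge0}\binom{2n}n^2\lambda^n\,\frac{\dlog a\wedge\dlog b}{1-z_2ab},
\end{equation}
which is holomorphic at $z_1=0$.
The quotient of $H^{\mathrm{even}}(X_-)$ by the ideal $(H)$ has basis $1,F$.
So the solutions that are holomorphic at $z_1=0$ are spanned by $\Phi$ and $\Phi t_2$, whose values there are $1$ and $\log z_2$.

(1) Take $\Theta=\{|a|=|b|=1/2\}$.
The chain is a torus $\mathbb T\subset M_z$, and \eqref{eq:Theta} is $\pm(2\pi i)^3$ at $z_1=0$.
We orient $\mathbb T$ so that its period is $(2\pi i)^3\Phi$.
It meets $\Sigma$ only at the point $a=b=1/2$, $\tilde c=\tilde d=\sqrt\lambda$.
In the coordinates $\log a,\log b,\log\tilde d$ the two tangent spaces are $i\RR^3$ and $\RR^3$, oriented by $\Omega/i^3$ and $\Omega$.
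Hence $\mathbb T\cdot\Sigma=1$.

(2) Fix a small $z_2$, take $z_1$ much smaller, and let $\Theta$ be the cylinder
\[
(a,b)=(-\varrho^{\,r},-\varrho^{\,1-r}),\qquad |1-z_2\varrho|=1/2,\quad 0\le r\le1 .
\]
Its boundary circles lie on $a=-1$ and $b=-1$, where $\lambda=0$, and it misses $(-1,-1)$.
Pass to the birational model given by $c=(1+a)(1+b)c'$, and put $\tilde c'=c'/(1+c)^2$.
Near $\Theta$ its equation is $\tilde c'\tilde d=\text{unit}\cdot(1+a)(1+b)$, so it is smooth there.
The circles $|\tilde c'|=|\tilde d|$ are isotopic to the previous ones in each fiber, and they shrink to points over $\partial\Theta$.
They sweep out a cycle $S^1\times S^2$ with period \eqref{eq:Theta}.

A 3-cycle on a smooth variety birational to $Y_z$ gives a class in $H_3(Y_z,\ZZ)$ with the same period.
Indeed, one pushes it to a smooth compactification, pulls it back to a common resolution by Poincar\'e duality, and pushes it to $Y_z$.
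This can be done in families over a dense open subset of $\cS$.
At $z_1=0$ the period is
\[
\pm2\pi i\oint\frac{\log\varrho\ \mathrm d\varrho}{\varrho(1-z_2\varrho)}=\pm(2\pi i)^2\log z_2 .\qedhere
\]
\end{proof}

\subsection{The lattice and its monodromy group}

\begin{proposition}\label{prop:lattice}
The isomorphism $\iota$ of Theorem~\ref{thm:main}(3) exists, and it identifies the two variations of Hodge structure.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:flop} it suffices to treat $X_-$.
By Lemma~\ref{lem:K}, Proposition~\ref{prop:sphere} and Lemma~\ref{lem:cycles}(2), each $\Phi\cZ_E$ is the period of a unique class $\iota(E)\in H_3(Y_z,\ZZ)/\mathrm{tors}$.
Dually, we obtain a flat identification $H^3(Y_z,\CC)\simeq H^{\mathrm{even}}(X_-,\CC)$ which sends $\Omega$ to $\cI_-$.

Let $B$ be the alternating form induced by the cup product of $Y_z$.
It is invariant under the local monodromies $e^{2\pi iH}$ and $e^{2\pi iF}$, so $B(\alpha,\alpha')=B(1,\alpha^\vee\alpha')$.
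Skew symmetry shows that $B(1,\cdot)$ vanishes on $H^0$ and $H^4$.
It vanishes on $H^2$ because $B(\cI_-,\theta_i\cI_-)=0$.
Thus $B$ is proportional to $\int\alpha^\vee\alpha'$.
By Hirzebruch--Riemann--Roch,
\[
\int(\widehat\Gamma\Ch E)^\vee\,\widehat\Gamma\Ch E'=(2\pi i)^3\chi(E,E'),
\]
so $\iota(E')\cdot\iota(E)$ is a constant multiple of $\chi(E,E')$.
The constant is 1 by Lemma~\ref{lem:cycles}(1).

The image of $\iota$ is thus a unimodular sublattice of full rank, so $\iota$ is surjective.
On both sides the $k$-th step of the Hodge filtration is spanned by the derivatives of $\cI_-=\Phi J_{X_-}(t)$ of order at most $3-k$.
\end{proof}

\begin{proposition}\label{prop:monodromy}
The monodromy group is generated by the four transformations of Theorem~\ref{thm:main}(3).
\end{proposition}

\begin{proof}
Apply the Zariski--van Kampen theorem to $z_2\colon\cS\to\CC\setminus\{0,1\}$.
The group $\pi_1(\cS)$ is generated by the loops in one general fiber and by loops around $z_2=0$ and $z_2=1$ with $z_1$ small.
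By \cite[Proposition~4.4]{KanI}, with the parameter there equal to $(2-\eta)/\eta$,
\begin{equation}\label{eq:roots}
\Delta=\prod_{i=1}^3\Bigl(1-\frac{z_1}{\zeta_i}\Bigr),\qquad
\zeta_i=\frac{(2-\eta_i)^4}{256(1+\eta_i)},\qquad \eta_i^3=z_2(1+\eta_i)(2-\eta_i)^2 .
\end{equation}
For small $z_2$ the $\zeta_i$ form a small triangle around $1/16$, which turns by one third as $z_2$ circles $0$.
So we need only one loop around $\Delta=0$, namely the one around the real root for small $z_2>0$.

As $z_1$ increases to this root, $\Sigma$ shrinks to the nondegenerate minimum of $1-G$.
Thus $\Sigma=\iota(\OO)$ is the vanishing cycle, and the Picard--Lefschetz formula gives the twist in $\OO$ or its inverse.
The loops around $z_1=0$ and $z_2=0$ give $\otimes\OO(-H)$ and $\otimes\OO(-F)$.
The loop around $z_2=1$ changes $\Li_3(e^{t_2})$ by $\pm\pi it_2^2$.
By \eqref{eq:ZO} it changes $\cZ_{\OO(D)}$ by $\pm16(D\cdot C_1)\cZ_{\OO_{C_1}(-1)}$.
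Since $\chi(\OO_{C_i}(-1),\OO(D))=D\cdot C_i$, this is the product of the 16 twists or its inverse.
\end{proof}

All four transformations have infinite order, so $\cS$ cannot be enlarged in Theorem~\ref{thm:main}(1).

\section{Genus-one invariants}\label{sec:genus1}

\subsection{A semisimple twisted theory}
Let $(\CC^*)^5$ act on the factor $\PP^4$ of $\cP$.
Specialize its weights to $1,\xi,\ldots,\xi^4$, where $\xi=e^{2\pi i/5}$, and twist the Gromov--Witten theory of $\cP$ by the equivariant Euler class of $\mathcal E$.
The state space is $V=\CC[H,F]/(H^5-1,F^3)$, with pairing $(\phi,\phi')=\int_\cP\phi\phi'c_3(\mathcal E)$.
The $I$-function is
\[
I^\tw=z^{\bD/\hbar}\sum_{n,m\ge0}r_{n,m}\Bigl(\frac H\hbar,\frac F\hbar\Bigr)
\prod_{j=1}^n\frac{(H+j\hbar)^5}{(H+j\hbar)^5-1}\,z_1^nz_2^m .
\]
The product is $1+O(\hbar^{-5})$, so $\Phi$ and $t$ are unchanged.

\begin{lemma}\label{lem:compare}
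This theory is well defined, $I^\tw=\Phi J^\tw(t)$, and
\[
\theta_1\cF_1^{X_-}=\theta_1\cF_1^\tw-\frac{88+15}{24}\,\theta_1\log\Phi+\mathrm{const}.
\]
\end{lemma}
The proof is in Appendix~\ref{app:qm}.

\paragraph{Quantum multiplication.}
Put $h=\theta_1t$ and $f=\theta_2t$.
Polynomials in $h,f$ are formed with the twisted quantum product $*$.
The fundamental solution $\mathbb S(\phi)=e^{t/\hbar}(\phi+O(\hbar^{-1}))$ satisfies $\hbar\theta_i\mathbb S(\phi)=\mathbb S(\theta_it*\phi)$ for $\phi\in V$, and $\mathbb S(1)=J^\tw$.
Hence, if $\mathsf N$ is an operator of order $k$ with symbol $\sigma$, then
\begin{equation}\label{eq:symbol}
\hbar^k\mathsf NI^\tw=\mathbb S(\phi_\hbar),\qquad \phi_\hbar\text{ polynomial in }\hbar,\qquad \phi_0=\Phi\,\sigma(h,f).
\end{equation}
The series $I^\tw$ is annihilated by $\cL_3$ and by
\[
\Box=(\theta_1^5-\hbar^{-5})(2\theta_1-\theta_2)^2(2\theta_1-\theta_2-1)^2
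-(2\theta_1)^4(2\theta_1-1)^4(\theta_1+\theta_2)\circ z_1 .
\]
Therefore $f^3=z_2(h+f)(2h-f)^2$ and $(h^5-1)(2h-f)^4=256z_1h^8(h+f)$.
The elements $h$ and $2h-f$ are units, and $h,f$ generate $V[[z]]$, because this is so at $z=0$.
In terms of $\eta=f/h$ the two relations define an algebra of rank $15=\dim V$, which must be $V[[z]]$.

Let $\KK$ be an algebraic closure of the fraction field of $\CC[[z]]$.
Over $\KK$ the product is semisimple, with the 15 distinct characters
\[
h=\xi^jL_i,\quad f=\eta_ih,\qquad L_i=(1-z_1/\zeta_i)^{-1/5},
\]
in the notation of \eqref{eq:roots}.
Note that $L_1L_2L_3=\Delta^{-1/5}$.

\paragraph{Givental's formula.}
Let $\hat e_\alpha$ be the idempotents rescaled to have length 1, and let $\mathrm du_\alpha$ be the eigenvalues of $\mathrm dt\,*$.
By the theorem of Givental and Teleman \cite{Givental,Teleman}, the equation $\hbar\,\mathrm d\mathbf s=\mathrm dt*\mathbf s$ has formal solutions
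\[
\mathbf s_\alpha=e^{u_\alpha/\hbar}\Bigl(\hat e_\alpha+\hbar\sum_\beta R_{\beta\alpha}\hat e_\beta+\cdots\Bigr)
\]
over $\KK$ for which
\begin{equation}\label{eq:Givental}
\mathrm d\cF_1^\tw=-\frac1{24}\sum_\alpha\dlog(1,\hat e_\alpha)+\frac12\sum_\alpha R_{\alpha\alpha}\,\mathrm du_\alpha .
\end{equation}
The solutions are unique up to factors in $\CC[[\hbar]]$, and another choice changes $R_{\alpha\alpha}$ by a constant.
We will fix these constants by counting lines.
Let $\Bbbk\subset\KK$ be the algebraic closure of $\CC((z_2))$.
We write $\doteq$ for equality up to a factor in $\Bbbk^\times$, and $\equiv$ for equality modulo $\Bbbk+\sum_i\CC L_i$.

\subsection{Reduction to three-dimensional blocks}
Grade $V$ by degree modulo 5.
Each piece $V_k$ has dimension 3, and $V_k=H^{2k}(\cP)$ for $k=2,3,4$.
By homogeneity and symmetry in the weights, $*$ preserves this grading and the pairing matches $V_k$ with $V_{3-k}$.

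Let $\mathbf s_1,\mathbf s_2,\mathbf s_3$ be the solutions with $h=L_i$.
We may define the other twelve by
\[
(\phi,\mathbf s_{i,j}(\hbar))=\xi^{jk}(\phi,\mathbf s_i(\xi^{-j}\hbar)),\qquad\phi\in V_k .
\]
For a constant basis $\phi_1,\phi_2,\phi_3$ of $V_k$, write the matrix $((\phi_l,\mathbf s_i))_{l,i}$ as
\[
W_k(1+\hbar\rho_k+\cdots)\operatorname{diag}(e^{u_i/\hbar}),
\]
and put $\Lambda=\operatorname{diag}(L_i)$ and $\omega_k=\operatorname{tr}(\Lambda\rho_k)$.

\begin{lemma}\label{lem:blocks}
The product $\det W_k\det W_{3-k}$ is a nonzero constant, and
\[
\sum_\alpha R_{\alpha\alpha}\theta_1u_\alpha\equiv5\omega_4-3\,\theta_1\log\det W_3-\theta_1\log\det W_2 .
\]
\end{lemma}

\begin{proof}
For $\phi\in V_k$ and $\phi'\in V_{3-k}$, the terms of $(\phi,\phi')=\sum_{i,j}(\phi,\hat e_{i,j})(\phi',\hat e_{i,j})$ do not depend on $j$.
So $5W_kW_{3-k}^t$ is a constant Gram matrix.

Comparing the two expansions of $\mathbf s_i$ gives $(\rho_k)_{i'i}=\sum_j\xi^{jk}R_{(i',j),(i,0)}$.
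Hence $R_{(i,j),(i,j)}=\frac15\xi^{-j}\sum_k(\rho_k)_{ii}$, and the left-hand side is $\omega_0+\cdots+\omega_4$.
Let $A_k$ be the matrix of $h*\colon V_k\to V_{k+1}$.
The first two orders of the differential equation are
\[
W_k\Lambda=A_kW_{k+1},\qquad \theta_1W_k+W_k\rho_k\Lambda=A_kW_{k+1}\rho_{k+1}.
\]
Taking traces, $\omega_{k+1}=\omega_k+\theta_1\log\det W_k$.
By the first assertion $\omega_1=\omega_3$ and $\omega_0=\omega_4$, and the formula follows.
\end{proof}

The blocks $V_2,V_3,V_4$ are accessible because of the following property of $\cL_2$.

\begin{lemma}\label{lem:kernel}
For every form $Q(H,F)$ of degree $k\le2$ there is an operator $\mathsf N_Q$ of order $k$, with coefficients in $\CC[[z_2]]$, such that $\mathbb S(QP_0)=\hbar^{k+2}\mathsf N_Q\cL_2I^\tw$.
At $z_2=0$ its symbol is $Q$.
\end{lemma}

\begin{proof}
Modulo $\hbar^{-5}$ we may omit the product in $I^\tw$ and compute in $\CC[H,F]/(F^3)$.
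For $n\ge1$ the coefficient of $z_1^nz_2^m$ in $\cL_2I^\tw$ then vanishes, by the recurrence for $\mathsf C$.
When $m=0$, the terms of that recurrence with index $m-1$ are absent, but they are multiples of $F^3$.
The coefficients with $n=0$ lie in the ideal $(P_0)$, since $\cL_2\cI_-=0$.
Thus
\[
\hbar^2\cL_2I^\tw=z^{\bD/\hbar}\bigl(P_0\,g(z_2;H/\hbar,F/\hbar)+O(\hbar^{-3})\bigr),\qquad g|_{z_2=0}=1 .
\]
The map $\mathsf N\mapsto z^{-\bD}\mathsf N(z^{\bD}g)$ sends operators of order at most $k$ to polynomials in $H,F$ modulo degree $k+1$.
It is bijective at $z_2=0$, hence over $\CC[[z_2]]$.
Let $\mathsf N_Q$ be the preimage of $Q$.
Then $\hbar^{k+2}\mathsf N_Q\cL_2I^\tw=z^{\bD/\hbar}(QP_0+O(\hbar^{-1}))$, so the polynomial $\phi_\hbar$ in \eqref{eq:symbol} is $QP_0$.
\end{proof}

\begin{lemma}\label{lem:WKB}
One has $\Phi\,(1,\hat e_{i,j})\doteq L_i$ and $\omega_4\equiv\frac3{20}\theta_1\log\Delta$.
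\end{lemma}
This is a one-variable asymptotic calculation, carried out in Appendix~\ref{app:WKB}.

\begin{lemma}\label{lem:dets}
One has $\det W_2\doteq\Phi^2\Jac\,\Delta^{2/5}$ and $\det W_3\doteq\Phi\,\Delta^{1/5}$.
\end{lemma}

\begin{proof}
Write $\sigma_2=\sigma_2(h,f)$, and consider the frames
\[
\Phi\cdot(h^2,\ hf,\ \sigma_2)\ \text{ of }V_2,\qquad \Phi\cdot(h^3,\ h\sigma_2,\ f\sigma_2)\ \text{ of }V_3 .
\]
By Lemma~\ref{lem:kernel} and \eqref{eq:symbol}, the members containing $\sigma_2$ differ from constant bases of the kernel of restriction to $X_-$ by invertible matrices over $\CC[[z_2]]$.
Since $\mathcal E$ is globally generated, the twisted three-point functions of divisors are those of $X_-$ \cite{KKP}.
By \eqref{eq:yuk}, the determinants of the two frames in constant bases are therefore, up to $\Bbbk^\times$,
\[
\frac{C_{111}C_{122}-C_{112}^2}{\Phi^2\Jac}\qquad\text{and}\qquad\frac{C_{111}}{\Phi}.
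\]

For a form $Q$ of degree $k$, the pairing of $\Phi Q(h,f)$ with $\hat e_i$ is $L_i^kQ(1,\eta_i)\,\Phi(1,\hat e_i)$.
The $\eta_i$ are the roots of $\sigma_3(1,\eta)=-4z_2+3z_2\eta^2+(1-z_2)\eta^3$, and their Vandermonde determinant lies in $\Bbbk^\times$.
By Lemma~\ref{lem:WKB} and the second identity in \eqref{eq:minors}, the pairing matrices of the two frames have determinants $\doteq\Delta^{-3/5}\alpha_2$ and $\doteq\Delta^{-4/5}\cdot\Delta C_{111}$.
Divide by the previous determinants and use the first identity in \eqref{eq:minors}.
\end{proof}

\begin{proposition}\label{prop:F1}
Formula \eqref{eq:F1} holds.
\end{proposition}

\begin{proof}
By \eqref{eq:Givental} and Lemmas~\ref{lem:blocks}, \ref{lem:WKB} and~\ref{lem:dets},
\[
\theta_1\cF_1^\tw\equiv\theta_1\Bigl(\tfrac1{24}\log(\Phi^{15}\Delta)+\tfrac38\log\Delta
-\tfrac32\log(\Phi\Delta^{1/5})-\tfrac12\log(\Phi^2\Jac\Delta^{2/5})\Bigr).
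\]
Let $\Xi=\cF_1^{X_-}+\frac1{24}\log(\Phi^{148}\Jac^{12}\mathfrak D)$, a power series in $z$.
Lemma~\ref{lem:compare} now gives $\theta_1\Xi\equiv0$.
Since $\theta_1\Xi$ vanishes at $z_1=0$, it equals $\sum_ic_i(L_i-1)$ with $c_i\in\CC$.
The series $L_i-1$ are linearly independent, and they are permuted cyclically as $z_2$ circles $0$.
So $c_1=c_2=c_3$.

On $z_2=0$ we have $L_i=(1-16z_1)^{-1/5}$ and, modulo $z_1^2$,
\[
\Phi=1+4z_1,\quad t=\log z+(8H+16F)z_1,\quad \Jac=1+8z_1,\quad \Delta=1-48z_1 .
\]
Each of the 176 lines contributes $1/12$ in genus one \cite{GP}.
So the coefficient of $z_1$ in $\Xi$ is
\[
\frac{176}{12}-\frac{46\cdot8+36\cdot16}{24}+\frac{148\cdot4+12\cdot8-2\cdot48}{24}=0 .
\]
Hence $c_i=0$, and $\Xi$ does not depend on $z_1$.
At $z_1=0$ we have $\Phi=\Jac=\Delta=1$ and $t=\log z$, and the flopping curves contribute $-\frac43\log(1-z_2)$ to $\cF_1^{X_-}$.
Thus $\Xi=0$.
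The case of $X_+$ follows from Proposition~\ref{prop:flop}.
\end{proof}

\begin{remark}
Formula \eqref{eq:F1} gives $12N_{1,\beta}=832$ and $426$ in degrees $(1,1)$ and $(1,2)$.
These are the genus-zero numbers of \cite[Proposition~5.2]{KanI}, as expected when only rational curves contribute.
They were not used in the proof.
\end{remark}

\section{The BCOV invariant}\label{sec:BCOV}

\subsection{Boundary exponents and a zeta function}
We use the following results of \cite{FLY} and \cite{EFM}.
\begin{enumerate}
\item[(B1)] On the base of a locally universal family of Calabi--Yau threefolds $Y$, with a nowhere vanishing section $\vartheta$ of the determinant of the tangent bundle, the function
\[
\log\tB-\bigl(3+h^{2,1}(Y)+e(Y)/12\bigr)\log\|\Omega\|^2-\log\|\vartheta\|^2
\]
is pluriharmonic.
\item[(B2)] In a projective algebraic degeneration $\mathcal Y$ with local parameter $q$, one has $\log\tB=\kappa\log|q|^2+o(\log|q|)$ for a constant $\kappa$.
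If $\mathcal Y$ is smooth and the only singularity of $\mathcal Y_0$ is one ordinary double point, then $\kappa=1/6$.
\item[(B3)] Suppose that $\mathcal Y_0=\sum E_i$ is semistable, and write $K_{\mathcal Y}=B=\sum\nu_iE_i$ with $\min\nu_i=0$.
Then \cite[Section~7]{EFM}
\[
12\kappa=2\bigl(e(\mathcal Y_0)-e(Y)\bigr)-12\sum_i\chi(\OO_{E_i})-\int_Bc_3(T_{\mathcal Y}).
\]
\end{enumerate}

Consider any smooth proper birational model of $\mathcal Y$ on which the divisors of $q$ and of $\Omega\wedge\dlog q$ are supported on a simple normal crossing divisor $\bigcup E_j$.
Let $N_j$ and $\nu_j-1$ be their orders along $E_j$, and let $E_J^\circ$ denote the open strata.
The topological zeta function
\[
\Ztop(s)=\sum_Je\bigl(E_J^\circ\cap\{q=0\}\bigr)\prod_{j\in J}\frac1{\nu_j+N_js}
\]
does not depend on the model \cite{DL,Veys}.

\begin{lemma}\label{lem:kappa}
In the situation of (B3), suppose that $\Omega\wedge\mathrm dq$ has divisor $B$.
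Then $12\kappa$ is the coefficient of $s^{-2}$ in the expansion of $\Ztop$ at $s=\infty$.
\end{lemma}

\begin{proof}
Put $e_k=\sum_{|J|=k}e(E_J^\circ)$.
Let $c_k$ be the Chern classes of $T_{\mathcal Y}(-\log\mathcal Y_0)$, and let $\varepsilon_k$ be the elementary symmetric functions of the $E_i$.
Then $c_1=-B$ and $c(T_{\mathcal Y})=(\sum c_k)(\sum\varepsilon_k)$, and $\varepsilon_1$ is a principal divisor.
Since $e(E_J^\circ)=\int_{E_J}c_{4-|J|}$, we have $e_k=\varepsilon_kc_{4-k}$.
The coefficient in question is $e_2-\sum\nu_ie(E_i^\circ)=e_2-Bc_3$.

We have $e(\mathcal Y_0)-e(Y)=e_2+e_3+e_4$ and $\int_Bc_3(T_{\mathcal Y})=Bc_3-c_1^2\varepsilon_2-e_3$.
Modulo $\varepsilon_1$, the power sums of the $E_i$ of degrees $2,3,4$ are $-2\varepsilon_2$, $3\varepsilon_3$ and $2\varepsilon_2^2-4\varepsilon_4$.
Riemann--Roch and $\chi(\OO_Y)=0$ therefore give
\[
12\sum_i\chi(\OO_{E_i})=12\int\operatorname{td}(\mathcal Y)\sum_i(1-e^{-E_i})=c_1^2\varepsilon_2+e_2+3e_3+2e_4 .
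\]
Substitution into (B3) gives $12\kappa=e_2-Bc_3$.
\end{proof}

\begin{lemma}\label{lem:zeta}
Let $k=k_1H+k_2F$, with $k_1,k_2$ even, lie in the interior of $\operatorname{Cone}(H,F)$ or of $\operatorname{Cone}(H,F_+)$.
Let $X=X_-$ or $X_+$ accordingly.
The degeneration $z=(q^{k_1},q^{k_2})$ of $(Y_z,\Omega)$ has
\[
\Ztop(s)=\frac{88}s+\frac{c_2(X)\cdot k}{s^2}+\frac{k^3|_X}{s^4}.
\]
\end{lemma}
The proof uses only the product description \eqref{eq:M}, and is given in Appendix~\ref{app:zeta}.

\subsection{The global formula}

\begin{proposition}\label{prop:tau}
Formula \eqref{eq:tau} holds.
\end{proposition}

\begin{proof}
\emph{Local universality.}
Sending $1$ to $\Omega$ maps the Picard--Fuchs module to $H^3(Y_z)$.
This is a morphism of rank-6 connections which is bijective near $z=0$, hence on all of $\cS$.
The associated graded of the module is the complete intersection defined by $\sigma_2,\sigma_3$, which has no relation of degree at most 1.
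So $\Omega,\theta_1\Omega,\theta_2\Omega$ are independent at every point, and the family is locally universal.

By (B1), the logarithm $\Psi$ of the ratio of the two sides of \eqref{eq:tau} is pluriharmonic on $\cS$.
The group $H_1(\cS,\ZZ)$ is generated by the meridians of the four irreducible boundary curves.
Hence
\[
\Psi=r_1\log|z_1|+r_2\log|z_2|+r_3\log|1-z_2|+r_4\log|\Delta|+\operatorname{Re}g
\]
with $r_i\in\RR$ and $g$ holomorphic.
Up to a constant, $\|\theta_1\wedge\theta_2\|=\|\Omega\wedge\theta_1\Omega\wedge\theta_2\Omega\|/\|\Omega\|^3$ in terms of Hodge norms.
By (B2) and Schmid's estimates \cite{Schmid}, $\operatorname{Re}g=O(|\log|q||)$ at each puncture of each algebraic curve in $\cS$.
So $g$ is constant.
Schmid's estimates also show that, for unipotent monodromy, a nowhere vanishing section of the canonical extension has log-norm $o(\log|q|)$.

\emph{The maximally unipotent points.}
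At $z=0$ and at $w=0$, the sections $\Omega,\theta_1\Omega,\theta_2\Omega$ of the canonical extension take the independent values $1,H,F$.
So along the degenerations of Lemma~\ref{lem:zeta}, both norms in \eqref{eq:tau} have logarithm $o(\log|q|)$.
After replacing $k$ by a multiple there is a semistable model.
The estimate for $\|\Omega\|$ shows that $\Omega\wedge\mathrm dq$ has divisor $B$ on it.
By Lemmas~\ref{lem:kappa} and~\ref{lem:zeta} and \eqref{eq:flopdata},
\[
12\kappa=46k_1+36k_2+32\min(k_2,0)=\operatorname{ord}_q\mathfrak D .
\]
Thus $r_1k_1+r_2k_2+r_3\min(k_2,0)=0$ on both cones, and $r_1=r_2=r_3=0$.

\emph{The conifold locus.}
Take a curve transverse to $\Delta=0$ at a general point.
By Proposition~\ref{prop:family} and \cite[Proposition~4.4]{KanI}, the central fiber has one ordinary double point.
The total space is smooth, since $\partial G/\partial z_1\ne0$ at that point.
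So $12\kappa=2=\operatorname{ord}_q\mathfrak D$.

The period of $\Omega$ over the vanishing cycle is $O(q)$, so $\Omega$ and $\theta_i\Omega$ are holomorphic sections of the canonical extension.
The section $\Omega$ does not vanish, because $\int_{M_z}|\Omega|^2$ is bounded below by Fatou's lemma.
Let $W$ be the matrix of $\theta_1\Omega,\theta_2\Omega$ in a frame of the extended bundle $H^{2,1}$.
Up to a unit, $C_{111}C_{122}-C_{112}^2$ is the product of $(\det W)^2$ and the determinant of $\theta_1\colon H^{2,1}\to H^{1,2}$.
The latter determinant has at most a simple pole, since the residue of the connection has rank 1.
By \eqref{eq:minors} the product does have a pole, so $\det W$ is a unit.
Thus both norms again have logarithm $o(\log|q|)$, and $r_4=0$.
\end{proof}

\section{Concluding remarks}
The failure of the Gorenstein condition for the toric ambient space of $X_-$ has no effect on mirror symmetry in genus zero or one.
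On the A-side, quasimaps to $Z$ can be compared with quasimaps to the smooth variety $\cP$.
On the B-side, the $\mu_2$-stabilizer reappears as the index-2 term of Appendix~\ref{app:zeta}, which vanishes.

We have not treated genus two and higher, the torsion of $H_3(Y,\ZZ)$, or homological mirror symmetry.
Theorem~\ref{thm:main}(3) is the numerical statement that an equivalence between $D^b(X_\pm)$ and the Fukaya category of $Y$ is expected to lift.

\appendix

\section{Comparison of quasimap theories}\label{app:qm}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
\emph{The twisting class.}
Twisted invariants depend only on the class \eqref{eq:E}.
Replace its coefficient $-2$ by an integer $k$, and let an extra parameter $\rho$ scale all the fibers.
For $k\ge0$, the general identities of \cite{CG,GZZ} express the $I$-function and the quasimap invariants through Gromov--Witten invariants with insertions $[\hbar I-\hbar]_+$.
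Divide each Euler class by its leading power of $\rho$ and expand in $1/\rho$.
In each degree, every coefficient of these identities is then a polynomial in $k$.
So they hold for $k=-2$ as well.

For $k=-2$ the factor
\[
\prod_{j=1}^{2n}(2H+\rho+j\hbar)^4\Big/\prod_{j=1}^{2n-m}(2H-F+\rho+j\hbar)^2
\]
of the $I$-function is a polynomial modulo $F^3$.
Its expansions in $1/\rho$ and in $1/\hbar$ therefore agree.

By localization, all terms are rational in $\rho$ and in the torus weights $\mu_i$.
At $\rho=0$, each factor of a denominator is of one of two kinds.
It is either a nontrivial rational combination of at most three weights with coefficient sum 0, or a rational combination of two weights with coefficient sum 1 or 2.
No three fifth roots of unity are collinear, and no two are proportional over $\RR$.
So we may set $\rho=0$ and $\mu_i=\xi^i$.
Thus Theorem~\ref{thm:wc} applies to the twisted theory, with $e(\cP)=15$.
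It remains to show that the two series $\cF_1^{\mathrm{qm}}$ agree in degree $(n,m)$ for $n>0$.

\emph{The genus-one invariants.}
Let $\mathcal Q$ be the moduli stack of unmarked genus-one quasimaps to $\cP$ of this degree, with universal curve $\pi$.
Each domain is a smooth curve or a cycle of rational curves.
On it $\OO(2H)$ and $\OO(H+F)$ are nef of positive degree, so they have no $H^1$.
Hence $\mathcal V=\pi_*(\OO(2H)^{\oplus4}\oplus\OO(H+F))$ is a vector bundle.
Let $\mathcal C\to\mathcal Q$ be the cone of sections $(u,v)$ of $\OO(F_+)^{\oplus2}$, with its natural virtual class.
On $\mathcal C$ consider the sections
\[
\bigl(\mathsf A(y)(u,v)^t-\epsilon\,\mathbf f(x),\ \epsilon\,\ell(x)\cdot y\bigr),\qquad\epsilon\in\CC,
\]
of $\mathcal V$.
Since $Z^{ss}=Z\cap\{x\ne0,\ y\ne0\}$, the zero locus for $\epsilon=1$ is the stack of quasimaps to $X_-$.
Its virtual class is the localized Euler class of $\mathcal V$ \cite{KKP}.

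The vector $y$ is generically nonzero on each component of the domain, so $\mathsf A(y)$ is injective on sections.
The zero loci therefore form a closed substack of $\mathcal Q\times\CC$, and the degree of the localized class is independent of $\epsilon$.
For $\epsilon=0$ the zero locus is $\mathcal Q$.
The excess bundle is the cone of $R\pi_*\OO(F_+)^{\oplus2}\to\mathcal V$, which is an equivariant vector bundle by the same injectivity.
Its class is $R\pi_*$ of \eqref{eq:E}, and its rank is the virtual dimension of $\mathcal Q$.
So its Euler number is the twisted quasimap invariant.
\end{proof}

\section{Asymptotic solutions}\label{app:WKB}

\begin{proof}[Proof of Lemma~\ref{lem:WKB}]
\emph{Large-degree expansion.}
The coefficient of $z_1^n$ in $\Phi$ is
\[
c_n(z_2)=\sum_{m=0}^{2n}\frac{(2n)!^4\,(n+m)!}{n!^5\,m!^3\,(2n-m)!^2}\,z_2^m .
\]
For $z_2>0$, Stirling's formula shows that the exponential growth rate of the summand is a strictly concave function of $\eta=m/n$.
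Its maximum is at the root $\eta\in(0,2)$ of the cubic in \eqref{eq:roots}, and equals $-\log\zeta$.
Laplace's method gives an asymptotic expansion $c_n\sim c(n)$, where
\[
c(s)=\zeta^{-s}s^{-2}(g_0+g_1s^{-1}+\cdots),
\]
the $g_j$ are algebraic functions of $z_2$, and $g_0\ne0$.
The expansion may be differentiated termwise.
Write $\Box=(\theta_1^5-\hbar^{-5})\mathsf B-\mathsf B'\circ z_1$, and let $\theta_1$ act by $s$.
Then $c$ inherits from $\Phi$ the formal identities
\begin{equation}\label{eq:formal}
\cL_3c=0,\qquad s^5\mathsf B\,c(s)=\mathsf B'\,c(s-1),\qquad (\mathsf Pc)(s)=(\mathsf P'c)(s-1).
\end{equation}
By Galois conjugation we have such a series over $\Bbbk$ for each $\zeta=\zeta_i$.

\emph{A scalar equation.}
Let $\theta=x\partial_x$, $L=(1-x)^{-1/5}$ and $y=\theta\log L$, so that $\theta y=y(1+5y)$.
Consider the equation $(\theta^5-\hbar^{-5})\psi=\theta^2x\theta^3\psi$, that is,
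\[
(\theta^5-10y\theta^4-5y\theta^3)\psi=(L/\hbar)^5\psi .
\]
Substitute $\theta\log\psi=L/\hbar+p_0+\hbar p_1+\cdots$.
The $p_j$ are determined recursively and vanish at $x=0$.
The order $\hbar^{-4}$ gives $p_0=0$, and the order $\hbar^{-3}$ gives
\[
5Lp_1+10(y+6y^2)+15y^2-60y^2-5y=0 .
\]
Thus $p_1=-(y+3y^2)/L=\theta\bigl((1-3y)/(4L)\bigr)$, and there is a solution
\begin{equation}\label{eq:psi}
\psi=e^{u/\hbar}\Bigl(1+\hbar\,\frac{1-3y}{4L}+\cdots\Bigr),\qquad\theta u=L,
\end{equation}
with coefficients in $\CC[[x]]$.
On such series $\theta$ is invertible, and $\theta^{-1}=\hbar/L+O(\hbar^2)$.
The series $\varphi=\theta^3\psi$ satisfies $x\varphi=(1-\hbar^{-5}\theta^{-5})\varphi$.

\emph{The two-variable solution.}
Define
\[
\mathcal T\Bigl(\zeta^{-s}\sum_jb_js^{-j}\Bigr)=\sum_jb_j\,(\theta^{-j}\varphi)(z_1/\zeta),\qquad b_j\in\Bbbk .
\]
This map takes $s$ to $\theta_1$ and commutes with $\theta_2$.
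By the equation for $\varphi$, it satisfies $z_1\mathcal T(b(s))=(1-\hbar^{-5}\theta_1^{-5})\mathcal T(b(s-1))$.
Hence \eqref{eq:formal} gives
\[
\cL_3\mathcal Tc=\Box\,\mathcal Tc=0,\qquad \cL_2\mathcal Tc=\hbar^{-5}\,\mathcal T(s^{-5}\mathsf Pc).
\]
Every linear differential relation among the $\mathbb S(\phi)$ also holds among the $(\phi,\mathbf s_i)$.
So $\Phi(1,\mathbf s_i)$ is annihilated by $\cL_3$ and $\Box$ as well.
It has the same exponential factor as $\mathcal Tc$, because $\theta_2\log\zeta_i=-\eta_i$.
The symbols of the two operators meet transversally at $(L_i,\eta_iL_i)$, so the transport equations determine such a solution up to a factor in $\CC((\hbar))$.
Therefore $\Phi(1,\mathbf s_i)$ is a constant multiple of $\mathcal Tc=g_0\theta\psi+\cdots$.
Its leading coefficient is $\doteq L_i$, which proves the first assertion.

Every element of $V_4$ is $QP_0$ for a quadric $Q$.
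By Lemma~\ref{lem:kernel}, the $i$-th column $((\phi_l,\mathbf s_i))_l$ is a multiple, by an element of $\CC((\hbar))$, of
\[
\bigl(\mathcal T(s^{-5}\mathsf N_{Q_l}\mathsf Pc)\bigr)_l=(v_i\psi+v_i'\theta^{-1}\psi+\cdots)(z_1/\zeta_i),\qquad v_i,v_i'\in\Bbbk^3 .
\]
Here $v_i\ne0$, since otherwise the constant $\det W_4$ would be $\doteq$ a nontrivial monomial in the $L_i^{-1}$.
The vectors $v_i'$ contribute an element of $\Bbbk$ to $\operatorname{tr}(\Lambda\rho_4)$.
So \eqref{eq:psi} gives
\[
\omega_4\equiv-\frac34\sum_i\theta_1\log L_i=\frac3{20}\theta_1\log\Delta .\qedhere
\]
\end{proof}

\section{Calculation of the zeta function}\label{app:zeta}

\begin{proof}[Proof of Lemma~\ref{lem:zeta}]
Compactify $M$ by $(\PP^1)^5$.
To each boundary divisor attach the class $N=(\operatorname{ord}z_1)H+(\operatorname{ord}z_2)F$, and the number $\nu$ such that the form \eqref{eq:form} has order $\nu-1$.
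By \eqref{eq:M} the classes $N$ are
\[
\begin{array}{c|ccc}
 &\text{at }0\ (\nu=0)&\text{at }\infty\ (\nu=0)&\text{at }-1\ (\nu=1)\\ \hline
a,\ b&F_+&F&-2H\\
c,\ d&H&H&-2H\\
p&F&H&-H-F
\end{array}
\]
An open stratum $M_\sigma$ is given by a set $\sigma$ of boundary divisors, at most one from each factor, and $e(M_\sigma)=(-1)^{5-|\sigma|}$.
Extend $N$ and $\nu$ linearly to $\RR^\sigma$.
Let $m_\sigma$ be the pushforward under $N$ of the measure $e^{-\nu(v)}\mathrm dv$ on $\RR_{\ge0}^\sigma$.
On the two open chambers we identify it with its density.

\emph{A toroidal model.}
Normalize the closure of $\{z=q^k\}\subset M\times\CC^*$ in $(\PP^1)^5\times\CC$.
If the closure meets $M_\sigma\times\{0\}$, then $k\in N(\RR^\sigma_{>0})$.
In that case $N(\ZZ^\sigma)$ has rank 2, since $k$ is on none of the rays in the table.
Its index $g_\sigma$ in $\ZZ^2$ is 2 if all the classes in $\sigma$ lie in $\{F,F_+,-2H\}$, and is 1 otherwise.
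Indeed, the only other sets generating a proper sublattice of rank 2 are $\{F_+,-H-F\}$ and $\{-2H,-H-F\}$, and their cones miss $k$.
Note that $k\in N(\ZZ^\sigma)$, because $k$ is even.

Since the rank is 2, we can choose local analytic coordinates along $M_\sigma$ in which $z_1,z_2$ are monomials in the boundary coordinates.
The model is then locally the product of $M_\sigma$ with $g_\sigma$ copies of the toric variety of the cone
\[
\{(v,r)\in\RR_{\ge0}^\sigma\times\RR_{\ge0}\mid N(v)=rk\}.
\]
Choose compatible regular subdivisions of these cones.
A ray with primitive vector $(v,r)$ has numerical data $(\nu_j,N_j)=(\nu(v),r)$.
Only the maximal cones give strata of nonzero Euler number over $M_\sigma$.
Each contributes $g_\sigma e(M_\sigma)\int e^{-\nu(v)-sr}$, integrated over the cone with its lattice measure.
On a fiber of $N$, the lattice measure is $g_\sigma$ times the quotient measure $\mathrm dv/\mathrm dN$.
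Hence
\begin{equation}\label{eq:laplace}
\Ztop(s)=\int_0^\infty e^{-sr}m(rk)\,\mathrm dr,\qquad m=\sum_\sigma g_\sigma^2\,e(M_\sigma)\,m_\sigma=m'+3m'',
\end{equation}
where $m'=\sum_\sigma e(M_\sigma)m_\sigma$, and $m''$ is the part of this sum in which only $F,F_+,-2H$ occur.

\emph{The main term.}
Let $\partial_D$ be the derivative in the direction $D$.
Write $\partial_D^{-1}$ for convolution with Lebesgue measure on the ray $\RR_{\ge0}D$, and put $((1-\partial_D)^{-1}g)(k)=\int_0^\infty e^{-r}g(k+rD)\,\mathrm dr$.
Then $m'$ is obtained from the Dirac measure $\delta$ by five operators, one for each coordinate of $M$.
For a row $(D,D',-D-D')$ of the table the operator is
\[
\frac1{\partial_D}+\frac1{\partial_{D'}}+\frac1{1-\partial_{D+D'}}-1
=\frac{\partial_{D+D'}}{\partial_D\partial_{D'}}\cdot\frac{(1-\partial_D)(1-\partial_{D'})}{1-\partial_{D+D'}} .
\]
We work in the interior of $\operatorname{Cone}(F,F_+)$, which is stable under translation by positive multiples of $H$ and $H+F$.
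The measure $\varrho=\partial_F^{-3}\partial_{F_+}^{-2}\delta$ is supported on this cone, with density $k_1(k_2+k_1/2)^2/8$.
Thus
\[
m'=\frac{(1-\partial_H)^5(1-\partial_F)^3(1-\partial_{F_+})^2}{(1-\partial_{2H})^4(1-\partial_{H+F})}\,\bigl(16\,\partial_{H+F}\partial_H^{-1}\varrho\bigr).
\]
Integrating in $k_1$ from the boundary of the cone gives
\[
16\,\partial_{H+F}\partial_H^{-1}\varrho=\frac{7k_1^3+24k_1^2k_2+12k_1k_2^2}6-\frac{16}6\min(k_2,0)^3 .
\]
The first term is $\int_{X_-}e^k$.
By \eqref{eq:E} the operator takes it to $\int_{X_-}e^kc(T^*_{X_-})=k^3/6+c_2(X_-)\cdot k+88$.
On functions of $k_2$ the operator acts as $(1-\partial_F^2)^2$.
So the second term contributes $-\frac{16}6k_2^3+32k_2$ for $k_2<0$, and nothing for $k_2>0$.
By \eqref{eq:flopdata}, in both chambers
\[
m'(k)=88+c_2(X)\cdot k+\frac{k^3|_X}6 .
\]

\emph{The index-2 term.}
For $m''$, the operators for $c$ and $d$ are replaced by $(1-\partial_{2H})^{-1}-1$, and the operator for $p$ by $\partial_F^{-1}-1$.
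Hence
\[
m''=\frac{(1-\partial_F)^3(1-\partial_{F_+})^2}{(1-\partial_{2H})^4}\,\partial_{2H}^4\,\varrho=0
\]
in the open cone, because $\varrho$ is a cubic polynomial there.
The lemma follows from \eqref{eq:laplace}.
\end{proof}

\end{document}
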